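\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\Dm}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dynamic neighbors: \\ an exact route to the self-diffusion coefficient of Brownian hard particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic neighbors of a hard particle are the distinct particles that collide with it during a time window $t$. Their mean number $\av{Z(t)}$ has been related to the self-diffusion coefficient $D$ through formulas with fitted constants. We prove exact relations for Brownian hard particles in equilibrium. For disks at number density $\rho$, in any pure phase at any activity, $\av{Z(t)}\sim 8\pi\rho Dt/\ln t$, and the distribution of $Z(t)$ concentrates around its mean. Moreover, the mean number of neighbors shared by two consecutive windows is asymptotic to $c_d\av{Z(t)}^2/[\rho(8\pi Dt)^{d/2}]$, with $c_2=2\ln2$. Thus, $D$ follows from counting collision partners, with no adjustable parameter. For spheres, we prove the same relation, with $c_3=8-4\sqrt2$, at small activity, and a one-sided version at every activity.
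\end{abstract}

\maketitle

\section{Introduction}

Hard disks and spheres are the simplest systems in which crowding alone produces phase transitions~\cite{alder,bernard}. Since their particles interact only at contact, it is natural to ask how much can be learned from a list of collisions. De Icaza Astiz, Kraemer, Odriozola, and L\'opez de Haro~\cite{source} proposed counting the \emph{dynamic neighbors} of a particle, namely the $Z(t)$ different particles that hit it in a window of length $t$. They modeled the motion as a random walk among frozen cells and used the Dvoretzky--Erd\H{o}s laws~\cite{de} to write $\av Z\sim\pi bt/\ln(bt)$ in two dimensions (2D) and $\av Z\sim bt$ in three (3D). They then converted $b$ into a diffusion coefficient with a factor $a(\phi_c-\phi)^\beta$, where $\phi$ is the packing fraction and $a$ and $\beta$ were fitted to simulations. Recently, Kafker, Louw, and Arsiwalla~\cite{kafker} studied the same count numerically, as the vertex degree of a collision network.

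For independent Brownian particles, the corresponding problem is classical. It is solved by Smoluchowski's encounter rate~\cite{smol} and by Spitzer's expansion of the Wiener sausage~\cite{spitzer}. In dense fluids, encounter rates have been examined through Noyes' recollision theory and through simulations~\cite{beijeren,dorsaz}. On the rigorous side, a tagged Brownian hard particle is known to diffuse with $D>0$ at every activity~\cite{osadainv,osadapos}. However, that result concerns distances of order $\sqrt t$, whereas $Z(t)$ depends on rare returns to contact. We know of no previous proof of a relation between $\av{Z(t)}$ and $D$ for interacting hard particles.

Here we supply such a relation. Firstly, we will find the leading behavior of $Z(t)$ for disks at every activity, in which $b$ turns out to be $8\rho D$. Secondly, we will show that the overlap between two consecutive windows determines $D$ through a single formula for disks and dilute spheres. We work with Brownian dynamics, whereas the simulations of Ref.~\cite{source} are Newtonian. For Newtonian disks, long-time tails are expected to make $D$ infinite in the thermodynamic limit~\cite{tails}, so a limit law of this form is not expected there.

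Section~\ref{sec:system} describes the systems and states the result. Section~\ref{sec:proof} contains its proof and its consequences for the quantities of Ref.~\cite{source}. A summary, including what remains open, closes the paper.

\section{Systems, known results, and dynamic neighbors}
\label{sec:system}

We consider infinitely many hard balls of unit diameter in dimension $d=2$ or $3$. They are driven by independent standard Brownian motions $B_k$ and reflect at contact~\cite{tanemura,osada96}. The initial state is a \emph{pure phase}, by which we mean a translation-invariant, translation-ergodic Gibbs measure. Its activity is $z\in(0,\infty)$ and its number density is $\rho$. Brackets $\av\cdot$ average over the dynamics and over the Palm measure, which places a tagged particle, labeled $0$, at the origin. We write $\omega_t$ for the configuration seen from that particle, and $E_\omega$ for the expectation given $\omega_0=\omega$. Constants $c,C>0$ may depend on the phase and change from line to line.

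A \emph{pair state} $\xi=(\omega,j)$ has a second marked particle $j$, at relative position $r$. We put
\begin{equation}
\int f\,dm=\Big\langle\sum_{j\ne0}f(\omega,j)\Big\rangle,\qquad
\E(f)=\frac12\int\sum_k|\nabla_kf|^2\,dm,
\end{equation}
where $f$ is regarded as a translation-invariant function of all the positions. The norm and scalar product of $L^2(m)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\E_\lambda=\E+\lambda\|\cdot\|^2$. The norms $\|\cdot\|_p$ refer to $\av\cdot$. We shall use the following known facts.
\begin{itemize}
\item \emph{Reversibility.} The process with one or two marked particles is the symmetric diffusion of the above gradient form, closed from smooth local functions (Ref.~\cite{osadatag}, Theorem 2.4). The passage to the frame of particle $0$ is given for one mark in Theorems 2.6 and 2.7 there. For two marks, it amounts to taking the zero Fourier mode in the position of particle $0$. We denote the pair semigroup and resolvent by $P_t$ and $G_\lambda$. Summing over $j$ turns them into those of $\omega_t$.

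\item \emph{Forward-backward decomposition}~\cite{fot}. For a smooth local function $\Phi$, or a coordinate of a marked particle, and for $s\le t$,
\begin{equation}
\Phi(s)-\Phi(0)=\tfrac12M(s)-\tfrac12[\hat M(t)-\hat M(t-s)].
\label{eq:lz}
\end{equation}
Here $M=\sum_k\int\nabla_k\Phi\cdot dB_k$, and $\hat M$ is the same martingale for the path reversed at time $t$.

\item \emph{Self-diffusion}~\cite{kv,osadainv,osadapos}. The rescaled displacement $\Delta X_0(t)/\sqrt t$ converges in law to a centered variable with covariance $2\Dm$, where
\begin{equation}
2k\cdot\Dm k=\inf_\chi\Big\langle\sum_l|k\,\delta_{l0}+\nabla_l\chi|^2\Big\rangle
\label{eq:var}
\end{equation}
and $\chi(\omega)$ runs over smooth local functions. The matrix $\Dm$ is positive definite for every $z$. We set $D=(\det\Dm)^{1/d}$, which is the usual coefficient in an isotropic phase.

\item \emph{Static estimates.} A sum over marked configurations can be rooted at any of its marks (mass transport). The mean of a sum over $n$ distinct particles is at most $z^n$ times the corresponding integral, also when a void condition is included. A cube of side $\ell\ge1$ holds at most $C\ell^d$ particles. It holds fewer than $c\ell^d$ with probability at most $Ce^{-c\ell^d}$, because a ball of radius $2$ is occupied with conditional probability bounded away from zero.
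\end{itemize}

Let $\tau_j$ be the first contact time of particles $0$ and $j$, so that $Z(t)=\#\{j:\tau_j\le t\}$. By stationarity, the mean number of dynamic neighbors common to the windows $[0,t]$ and $[t,2t]$ is
\[
S(t)=2\av{Z(t)}-\av{Z(2t)}.
\]
We define
\begin{equation}
D_Z(t)=\frac1{8\pi t}\left[\frac{c_d\av{Z(t)}^2}{\rho\,S(t)}\right]^{2/d},
\qquad c_2=2\ln2,\quad c_3=8-4\sqrt2.
\label{eq:DZ}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Consider a pure phase with $d=2$ and any $z$, or with $d=3$ and $z\le10^{-6}$. As $t\to\infty$,
\begin{equation}
D_Z(t)\longrightarrow D.
\label{eq:main}
\end{equation}
Furthermore, $Z(t)/\av{Z(t)}\to1$ in mean square, and
\begin{equation}
\av{Z(t)}=
\begin{cases}
\dfrac{8\pi\rho D\,t}{\ln t}\,[1+o(1)], & d=2,\\[2ex]
\kappa t+\dfrac{4\kappa^2\sqrt t}{\rho(8\pi D)^{3/2}}\,[1+o(1)], & d=3,
\end{cases}
\label{eq:laws}
\end{equation}
with $\kappa>0$. For $d=3$ and arbitrary $z$, one has $\liminf_{t\to\infty}D_Z(t)\le D$.}

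\medskip
We refer to the assumption in the first sentence as (H).

\section{Using dynamic neighbors to compute the diffusion coefficient}
\label{sec:proof}

We first express $\av Z$ through the probability that a pair meets. We then show that this probability approaches, in $L^2$, the Green function of two independent particles with diffusion matrix $\Dm$. The main obstacle is that crowded regions could trap particles, and it is removed in Sects.~\ref{sec:swap} and~\ref{sec:avg}.

\subsection{Laplace transform and moments}

Put $\beta(t)=1/\ln(2+t)$ in 2D and $\beta(t)=1$ in 3D.

\medskip\noindent\textbf{Lemma 1.} \emph{For large $t$, $\|Z(t)\|_4\le Ct\beta(t)$.}

\smallskip\noindent\emph{Proof.} Let $\psi(r)$ equal $1$ for $|r|\le2$ and $0$ for $|r|\ge R$, and interpolate linearly in $\ln|r|$. Take $R=t^{1/4}$ in 2D and $R=3$ in 3D. The hard core gives $\sum_j|\nabla\psi(r_j)|^2\le C\beta(t)$, and at most $CR^d$ particles start within distance $R$. For any other dynamic neighbor $j$, the function $\psi(r_j)$ rises by $1$. By Eq.~(\ref{eq:lz}), $|M_j|$ or $|\hat M_j|$ then reaches $2/3$.

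Stop each $M_j$ when $|M_j|=2/3$. The stopped family is an $\ell^2$-valued martingale with quadratic variation at most $Ct\beta(t)$, and the number of stopped components is at most $9/4$ times its squared norm. The Burkholder--Davis--Gundy inequality bounds this number in $L^4$ by $Ct\beta(t)$. The backward count has the same law. $\square$

\medskip
For $\lambda>0$, define
\begin{equation}
h_\lambda(\omega,j)=E_\omega e^{-\lambda\tau_j},\qquad
\Cp(\lambda)=\lambda\int h_\lambda\,dm=\lambda^2\int_0^\infty e^{-\lambda t}\av{Z(t)}\,dt.
\end{equation}
This is positive, since two isolated nearby particles can touch. The count $Z$ is subadditive over consecutive windows, so $\|Z(t)\|_4\le(1+\lambda t)\|Z(1/\lambda)\|_4$. Hence, for small $\lambda$,
\begin{equation}
\Big\|\lambda\sum_jh_\lambda(\omega,j)\Big\|_4\le C\beta(1/\lambda).
\label{eq:mass}
\end{equation}
The function $t^{-1}(h_\lambda-e^{-\lambda t}P_th_\lambda)$ is nonnegative, and its integral tends to $\Cp(\lambda)$ as $t\to0$. Pairing it with $h_\lambda\le1$ gives
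\begin{equation}
\E_\lambda(h_\lambda)\le\Cp(\lambda).
\label{eq:energy}
\end{equation}

Let $G^\circ_\lambda$ be the resolvent killed at contact. The Markov property gives $\lambda G^\circ_\lambda1=1-h_\lambda$ and
\begin{equation}
h_\lambda-h_{\lambda'}=(\lambda'-\lambda)G^\circ_\lambda h_{\lambda'}=(\lambda'-\lambda)G^\circ_{\lambda'}h_\lambda.
\label{eq:res}
\end{equation}
Integrating, we find $\Cp(\lambda')-\Cp(\lambda)=(\lambda'-\lambda)(h_\lambda,h_{\lambda'})$. The spectral theorem for the killed generator, applied to Eq.~(\ref{eq:res}), then yields a positive measure $\nu$ on $[0,\infty)$ such that
\begin{equation}
\Cp'(\lambda)=\|h_\lambda\|^2=\int\frac{\nu(ds)}{(\lambda+s)^2}=\int_0^\infty e^{-\lambda t}\,t\,q(t)\,dt,
\qquad q(t)=\int e^{-st}\nu(ds).
\label{eq:q}
\end{equation}
Inverting the Laplace transform gives $d\av Z/dt=\kappa+\int_t^\infty q$, with $\kappa=\Cp(0^+)$. In particular,
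\begin{equation}
S(t)=\int_0^t\!\!\int_0^tq(s+s')\,ds\,ds'.
\label{eq:S}
\end{equation}

\subsection{Exchanging two particles}
\label{sec:swap}

Two particles form a \emph{Gabriel edge} $e=\{x,y\}$ if the open ball with diameter $xy$ contains no other center. If it contains a center $w$, then $|x-w|^2+|w-y|^2<|x-y|^2$. By iteration, any two particles $x,y$ are joined by a self-avoiding path of Gabriel edges with $\sum|e|^2\le|x-y|^2$. Let $T_e$ exchange the labels at the ends of $e$.

The next lemma bounds the cost of this exchange. Its displacement field adapts the deformed translations of Richthammer~\cite{richthammer} and of Mi{\l}o\'s and Peled~\cite{peled}.

\medskip\noindent\textbf{Lemma 2.} \emph{There are translation-covariant weights $1\le R_e<\infty$, depending only on the unlabeled configuration, such that
\begin{equation}
\int\sum_eR_e^{-1}|f(T_e\xi)-f(\xi)|^2\,dm\le C\E(f).
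\label{eq:swap}
\end{equation}
The same holds with a single mark. Under (H), $\av{\sum_{e\ni0}R_e^7}<\infty$.}

\smallskip\noindent\emph{Proof.} By Fatou's lemma, it suffices to treat smooth local $f$. We push the other particles away from the midpoint $o$ of $e$, rotate the pair, and undo the push.

\emph{The push.} Take $\frac12$-Lipschitz functions $u_0\le1$ and $\vartheta$, with $u_0(w)=1$ for $|w-o|\le|e|/2+1$, and $0<\vartheta(L)\le L-1$ for $L>1$. For $w\notin e$, let
\[
u(w)=\max\Big\{0,\ \sup\Big[u_0(w_0)-\sum_{i=1}^k\vartheta(|w_i-w_{i-1}|)\Big]\Big\},
\]
where the supremum is over chains $w_0,\dots,w_k=w$ of distinct particles outside $e$. Suppose that only finitely many particles have $u>0$. For $0\le s\le1$, let $\Phi_s$ move each $w$ radially away from $o$ by $su(w)$, leaving $x,y$ fixed.

No overlap is created. Indeed, equal radial shifts do not decrease distances, and $|u(w)-u(w')|\le|w-w'|-1$. Also, since $|w-o|\ge|e|/2$, the particle $w$ recedes from $x$ and $y$. At $s=1$, all other centers are at least $|e|/2+1$ from $o$, so the pair can rotate freely.

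The map $\Phi_s$ is injective. Suppose that two configurations, with fields $u\ne\tilde u$, have the same image, and match their particles through that image. Among the particles where the fields differ, choose $w$ maximizing $\max(u,\tilde u)$, say with $u(w)>\tilde u(w)$. Its predecessor on an optimal chain, if there is one, has a larger $u$. It therefore has the same field and position in both configurations. The two positions of $w$ differ by at most $u(w)-\tilde u(w)$. The Lipschitz bounds now give $\tilde u(w)\ge u(w)-\frac12[u(w)-\tilde u(w)]$, a contradiction.

Order the particles by decreasing $u$, after $x$ and $y$. The Jacobian matrix of $\Phi_s$ is then block triangular almost everywhere. In polar coordinates about $o$, the block of $w$ has determinant at least $1-|\nabla_wu(w)|\ge\frac12$.

\emph{The cost.} Consider a class of pairs $(\xi,e)$, defined without reference to labels, in which $|e|\le n$, at most $N$ particles move, and the Jacobian is at least $1/J$. We claim that
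\begin{equation}
\int\sum_{e\ \text{in the class}}|f(T_e\xi)-f(\xi)|^2\,dm\le CJ(N+n^2)n^d\,\E(f).
\label{eq:class}
\end{equation}
To see this, root the measure by placing $o$ in a unit cube. Inside a large ball, the Gibbs density is constant on admissible configurations, so we may change variables. The push contributes
\[
|f(\Phi_1\xi)-f(\xi)|^2\le N\int_0^1\sum_k|\nabla_kf|^2(\Phi_s\xi)\,ds,
\]
and its reversal contributes likewise. After the push, $T_e$ is the antipodal map on a sphere of admissible orientations of the pair. The Poincar\'e inequality on that sphere gives a factor $Cn^2$. Each change of variables costs $J$, and at most $Cn^d$ pairs of length $\le n$ contain a mark. This proves the claim.

\emph{Arbitrary activity.} For $n\ge4$, take
\[
u_0(w)=\min\{1,\,2-|w-o|/n\},\qquad \vartheta(L)=\min\{(L-1)/2,\,L/n\}.
\]
Call a link \emph{tight} if $L<1+4/n$. Other links have $\vartheta=L/n$. We say that $e$ is $n$-good if:
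\begin{itemize}
\item[(i)] $|e|\le n$;
\item[(ii)] no chain starting within $2n$ of $o$ has $n$ tight links while its other links have total length below $2n$;
\item[(iii)] in 2D, at most $n\sqrt{\ln n}$ tight pairs lie within $4n$ of $o$.
\end{itemize}
A chain with positive value has $|w_0-o|+\sum_{\text{not tight}}L<2n$. By (ii), all moving particles therefore lie within $4n$ of $o$, and $N\le Cn^d$. The Jacobian block of a particle is at least $1-1/n$ unless its last link is tight. We may thus take $J=J_n=\exp(Cn\sqrt{\ln n})$ in 2D, and $J_n=\exp(Cn^3)$ in 3D. Put $R_e=n^8J_n$ for the least good $n$. Summing Eq.~(\ref{eq:class}) over $n$ gives Eq.~(\ref{eq:swap}).

We now bound the mean number of edges $e\ni0$ that fail each condition. For (i), the void estimate gives $Ce^{-cn^d}$. For (ii), merge consecutive links that are not tight into single jumps, and weight a jump of length $L$ by $e^{-L}$. The resulting bound is
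\[
Cn^de^{2n}\Big[\frac{Cz}{n}\Big(1+z\int e^{-|y|}dy\Big)\Big]^n\le(C/n)^n.
\]
If (iii) fails, there are $k=\lceil cn\sqrt{\ln n}\rceil$ disjoint tight pairs. This gives the bound $C(Cn)^k/k!\le C\exp(-cn\sqrt{\ln n}\,\ln\ln n)$. Hence $R_e<\infty$ in both dimensions. In 2D, all three bounds decay faster than every power of $1/J_{n+1}$, so all moments of $R_e$ are finite.

\emph{Small activity in 3D.} Take instead $\vartheta(L)=(L-1)/2$ and $u_0(w)=\min\{1,(|e|/2+3-|w-o|)/2\}$. The moving particles form a forest with links shorter than $3$, rooted in a shell of volume at most $C|e|^2$. If there are $N$ of them, then $J=2^N$. With $R_e=3^N\lceil|e|\rceil^7$, summing Eq.~(\ref{eq:class}) over $N$ and $\lceil|e|\rceil$ again gives Eq.~(\ref{eq:swap}).

Bound $3^{7N}$ by the sum of $3^{7|F|}$ over all such forests $F$. The generating function of rooted trees is the least positive solution of $T=3^7z\,e^{36\pi T}$, which exists for $z\le10^{-6}$. In particular, the clusters involved are finite, and
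\[
\Big\langle\sum_{e\ni0}R_e^7\Big\rangle\le C\int_{|y|\ge1}|y|^{49}e^{-c|y|^3+CT|y|^2}dy<\infty.\qquad\square
\]

\medskip
A function that is unchanged by all the $T_e$ does not depend on which particles are marked. It is then a translation-invariant function of the configuration, and so is constant in a pure phase. In particular, Lemma 2 shows that $\omega_t$ is ergodic for every $z$.

\subsection{Averaging over nearby particles}
\label{sec:avg}

From now on, $\eps=\sqrt\lambda$, and
\[
\|f\|_\eps^2=\eps^d\|f\|^2,\qquad \M f(\omega)=\eps^d\sum_jf(\omega,j).
\]
Let $\Lambda$ be the centered cube of side $B/\eps$, divided into cubes $Q$ of side $\delta/\eps$, where $\delta\le1\le B$. Let $\Pi$ replace $f(\omega,j)$ by its average over the $N_Q$ untagged particles in the same cube as $j$. The following is a Nash-type inequality~\cite{nash}. It uses weights in the way familiar from random conductance models~\cite{ads}.

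\medskip\noindent\textbf{Lemma 3.} \emph{Assume (H). For $f\ge0$ and $\eps$ small enough, depending on $\delta$,}
\begin{align}
\|1_\Lambda(f-\Pi f)\|_\eps^2&\le CB^{d/8}\delta^{3/8}\,\|\M f\|_4^{1/2}\,[\eps^{d-2}\E(f)]^{3/4},\label{eq:nash}\\
\|1_\Lambda\Pi f\|_\eps&\le C_{B,\delta}\|\M f\|_4.\label{eq:pi}
\end{align}

\noindent\emph{Proof.} The static estimates bound every moment of $1_{N_Q>0}/(\eps^dN_Q)$ uniformly in $\eps$. This gives Eq.~(\ref{eq:pi}).

For a site $a\in\frac14\mathbb Z^d$, let $p(a)$ be the nearest untagged particle, and put $F(a)=f(\omega,p(a))$ and $\varrho=1+|p(a)-a|$. All moments of $\varrho$ are bounded uniformly in $a$. For a lattice bond $aa'$, join $p(a)$ to $p(a')$ by a Gabriel path as above. It has at most $4\varrho^2$ edges and stays within $5\varrho^2$ of $a$. Move the second mark along it by exchanges. If the path contains $w,0,w'$, use the sequence of marks $(0,w)\to(w,0)\to(w,w')\to(0,w')$.

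Set $R_{aa'}=\varrho^{11}\sum_{e\in\text{path}}R_e$. For $\varrho\in[k,k+1)$, a given exchange arises from at most $Ck^3$ choices of the origin and $Ck^6$ choices of the bond. The Cauchy--Schwarz inequality, mass transport, and Lemma 2 give the first of the bounds
\begin{equation}
\Big\langle\sum_{aa'}\frac{|F(a)-F(a')|^2}{R_{aa'}}\Big\rangle\le C\E(f),
\qquad
\Big\langle\sum_{aa'\subset\Lambda}R_{aa'}^6\Big\rangle\le C|\Lambda|.
\label{eq:lattice}
\end{equation}
For the second, Young's inequality gives $R_{aa'}^6\le C\sum_e(\varrho^{-14}R_e^7+\varrho^{616})$. For $\varrho\in[k,k+1)$, each edge $e$ serves at most $Ck^6$ bonds and lies within $Ck^2$ of $\Lambda$. By mass transport, the mean of $\sum R_e^7$ over that region is at most $C|\Lambda|k^6$. The sum over $k$ converges.

Now fix $Q$, with side $\ell=\delta/\eps$. Write $g=f-\Pi f$ and $|g|_p^p=\ell^{-d}\sum_{j\in Q}|g|^p$. Every particle in $Q$ is $p(a)$ for some site $a\in Q$. The lattice Sobolev--Poincar\'e inequality from $L^{3/2}$ to $L^3$, valid for $d\le3$, followed by H\"older's inequality, gives
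\[
|g|_3^2\le CA_Q\,\ell^{2-d}\sum_{aa'\subset Q}\frac{|F(a)-F(a')|^2}{R_{aa'}},
\qquad A_Q^3=\ell^{-d}\sum_{aa'\subset Q}R_{aa'}^3.
\]
Also, $|g|_2^2\le|g|_1^{1/2}|g|_3^{3/2}$ and $|g|_1\le2\delta^{-d}\M(1_Qf)$. Summing over $Q$ with H\"older's inequality, we obtain
\[
\|1_\Lambda g\|_\eps^2\le C\delta^{3/2-d/4}\big\langle(\M f)^2\max_QA_Q^3\big\rangle^{1/4}[\eps^{d-2}\E(f)]^{3/4}.
\]
Finally, Eq.~(\ref{eq:lattice}) gives $\av{\max_QA_Q^6}\le C(B/\delta)^d$, and $3/2-3d/8\ge3/8$. $\square$

\subsection{Independent diffusion of distant particles}

The next step uses the martingale approximation of Kipnis and Varadhan~\cite{kv}. Asymptotic independence of tagged particles has a lattice precedent in Ref.~\cite{reza}.

\medskip\noindent\textbf{Lemma 4.} \emph{Fix $s>0$ and a wave vector $k$, and let $t=s/\eps^2$. For every $z$, $E_\omega e^{i\eps k\cdot\Delta X_0(t)}\to e^{-sk\cdot\Dm k}$ in probability as $\eps\to0$. Put $Y_j=e^{i\eps k\cdot\Delta X_j(t)}-e^{-sk\cdot\Dm k}$. If $\|e^{\eps|r|/2}W\|_\eps$ stays bounded, where $W$ may depend on $\eps$, then}
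\begin{equation}
\Big\langle\Big|\eps^d\sum_jW(\omega_0,j)Y_j\Big|\Big\rangle\longrightarrow0.
\label{eq:cloud}
\end{equation}

\noindent\emph{Proof.} Choose $\chi$ within $\eta$ of the infimum in Eq.~(\ref{eq:var}). By Eq.~(\ref{eq:lz}), $k\cdot\Delta X_0=\frac12(M-\hat M)+O(1)$, where $\av{M^2}=\av{\hat M^2}\le(2k\cdot\Dm k+\eta)t$. Fatou's lemma gives $\av{(k\cdot\Delta X_0)^2}\ge[2k\cdot\Dm k-o(1)]t$. The parallelogram identity therefore yields
\[
\limsup_{t\to\infty}t^{-1}\av{(k\cdot\Delta X_0-M)^2}\le\eta.
\]
The quadratic variation $[M]$ is at most $Ct$. By ergodicity, $[M]/t$ converges to a constant within $\eta$ of $2k\cdot\Dm k$. Since $E_\omega\exp(i\eps M+\eps^2[M]/2)=1$, letting $\eta\to0$ proves the first assertion.

Now use the measure $\eps^dm$ restricted to $\eps|r|\le2B$. The configuration seen from either mark has bounded density with respect to the Palm measure, so the same approximation applies to both marks. Their martingales have zero cross variation when $|r|$ exceeds a fixed range $R_0$. By stationarity of $m$, the integral of the rescaled cross variation is at most $Cs\,\eps^dm(|r|\le R_0)\to0$. Hence the joint characteristic function factorizes in the limit, and $E_\omega Y_0\bar Y_j\to0$ in this measure.

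In Eq.~(\ref{eq:cloud}), the terms with $\eps|r|>B$ contribute an amount that vanishes uniformly as $B\to\infty$. The conditional second moment of the remaining sum is at most
\[
\Big(\eps^d\sum_j|W|^2\Big)\Big(\eps^{2d}\sum_{j,j'}|E_\omega Y_j\bar Y_{j'}|^2\Big)^{1/2}.
\]
Root the double sum at $j$. There are at most $C_B\eps^{-d}$ choices for the tagged particle, so the preceding paragraph shows that its mean tends to zero. The Cauchy--Schwarz inequality finishes the proof. $\square$

\subsection{The profile of the meeting probability}

Let $K=\{|r|\le2\}$. We treat two families at once: $v_\lambda=h_\lambda$, with $b_\lambda=\beta(1/\lambda)$, and $v_\lambda=G_\lambda1_K$, with $b_\lambda=1$. Both satisfy $\|\lambda\sum_jv_\lambda\|_4\le Cb_\lambda$ and Eq.~(\ref{eq:res}), where $G^\circ$ is to be read as $G$ for the second family. Define
\[
c_\lambda=\lambda\int v_\lambda\,dm,\qquad U_\lambda=\frac{v_\lambda}{c_\lambda\eps^{d-2}},
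\]
so that $\av{\M U_\lambda}=1$ and $\|v_\lambda\|^2=c_\lambda^2\lambda^{d/2-2}\|U_\lambda\|_\eps^2$. Let $\gamma$ be the function with Fourier transform $\hat\gamma(k)=(1+2k\cdot\Dm k)^{-1}$, and put
\begin{equation}
I_d=\frac1\rho\int\gamma^2dx=\frac{\Gamma(2-d/2)}{\rho(8\pi D)^{d/2}}.
\end{equation}

\noindent\textbf{Lemma 5.} \emph{(a) For every $z$, $\liminf_{\lambda\to0}\|U_\lambda\|_\eps^2\ge I_d$. (b) Assume (H) and $c_\lambda\ge cb_\lambda$. Along any sequence $\lambda\to0$, $\|U_\lambda\|_\eps^2\to I_d$ if and only if $\M U_\lambda\to1$ in $L^1$.}

\smallskip\noindent\emph{Proof. Localization.} If $\theta(|r|)$ is bounded, Lipschitz, and zero on $K$, then $\E_\lambda(v_\lambda,\theta^2v_\lambda)=0$. Hence $\lambda\|\theta v_\lambda\|^2\le\|\theta'v_\lambda\|^2$. Taking truncations of $\theta=e^{\eps(|r|-2)_+/2}-1$, we get
\begin{equation}
\|e^{\eps|r|/2}v_\lambda\|\le6\|v_\lambda\|\qquad(\lambda\le1).
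\label{eq:agmon}
\end{equation}

\emph{Weak convergence.} Take a sequence along which $\|U_\lambda\|_\eps$ is bounded, and fix $A>1$. Let $w=v_\lambda-(A-1)\lambda G_{A\lambda}v_\lambda$. Since $e^{-\lambda t}P_tv_\lambda\le v_\lambda$ and $G\ge G^\circ$, we have $0\le w\le v_{A\lambda}\le v_\lambda$. The function $W=Aw/(c_\lambda\eps^{d-2})$ has $\av{\M W}=1$, and the resolvent identity gives
\begin{equation}
U_\lambda=\frac WA+\Big(1-\frac1A\Big)\int_0^\infty e^{-s}P_{s/\lambda}W\,ds.
\label{eq:duhamel}
\end{equation}
By Eq.~(\ref{eq:agmon}) at $A\lambda$, $\|e^{\sqrt A\eps|r|/2}W\|_\eps\le CA$. Thus, the mean mass of $W$ on $\eps|r|>A^{-1/4}$ tends to zero as $A\to\infty$. Writing $\hat f=\M(e^{i\eps k\cdot r}f)$, it follows that $\av{|\hat W-\M W|}\le\eta_A$, where $\eta_A\to0$.

Let $|F(\omega)|\le1$ and $t=s/\lambda$. The symmetry of $P_t$ and Eq.~(\ref{eq:cloud}) give, uniformly in $F$,
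\begin{equation}
\av{F\,\widehat{P_tW}}=e^{-sk\cdot\Dm k}\av{F(\omega_t)\,e^{-i\eps k\cdot\Delta X_0}\,\M W(\omega_0)}+O(\eta_A)+o(1).
\label{eq:fourier}
\end{equation}
For $F=1$, condition on $\omega_0$ and use Lemma 4, noting that $\M W$ is bounded in $L^2$. The right side becomes $e^{-2sk\cdot\Dm k}$, up to the same errors. Inserting this in Eq.~(\ref{eq:duhamel}) and letting $A\to\infty$, we find $\av{\hat U_\lambda}\to\hat\gamma(k)$.

If $\M U_\lambda\to1$ in $L^1$, the definition of $w$ shows that $\M W\to1$ as well. Time reversal then turns the average on the right of Eq.~(\ref{eq:fourier}) into
\[
\av{F(\omega_0)e^{i\eps k\cdot\Delta X_0}}+o(1)=e^{-sk\cdot\Dm k}\av F+o(1).
\]
In that case, therefore, $\hat U_\lambda\to\hat\gamma(k)$ in $L^1$.

For a smooth compactly supported $\psi$, Fourier inversion and the spatial ergodic theorem now give
\begin{equation}
\|U_\lambda-\psi(\eps r)/\rho\|_\eps^2=\|U_\lambda\|_\eps^2-I_d+\frac1\rho\int(\gamma-\psi)^2dx+o(1).
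\label{eq:square}
\end{equation}
Letting $\psi\to\gamma$ proves (a). If $\|U_\lambda\|_\eps^2\to I_d$, then Eqs.~(\ref{eq:square}) and~(\ref{eq:agmon}) imply $\M U_\lambda\to\int\gamma\,dx=1$ in $L^1$. This is one direction of (b).

\emph{Boundedness.} Assume (H), and put $a(\lambda)=\lambda^{1-d/4}\|v_\lambda\|/b_\lambda$. Split $v_\lambda=v_{A\lambda}+g$. By Eq.~(\ref{eq:res}), $0\le g\le v_\lambda$ and
\begin{equation}
\E(g)\le(A-1)^2\lambda\|v_{A\lambda}\|^2.
\label{eq:g}
\end{equation}
For $B=10$, Eq.~(\ref{eq:agmon}) gives $\|v_\lambda\|\le\sqrt2\,\|1_\Lambda v_\lambda\|$. Applying Lemma 3 to $g$ with $\delta=1$, we obtain, for small $\lambda$,
\[
a(\lambda)\le\sqrt2\,A^{d/4-1}\frac{b_{A\lambda}}{b_\lambda}\,a(A\lambda)+C_A[1+a(A\lambda)^{3/4}].
\]
Since $b_{A\lambda}/b_\lambda\to1$, the choice $A=256$ gives $a(\lambda)\le\frac34a(A\lambda)+C$. Hence $a$ is bounded near $0$, and so is $\|U_\lambda\|_\eps$.

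\emph{Strong convergence.} Suppose that $\M U_\lambda\to1$ in $L^1$, and use the same splitting with arbitrary $A$. For small $\lambda$, the part of $U_\lambda$ coming from $v_{A\lambda}$ has norm at most $CA^{d/4-1}$. Lemma 3 and Eq.~(\ref{eq:g}) apply to the other part. Together with Eq.~(\ref{eq:agmon}), this gives
\[
\limsup\|U_\lambda-1_\Lambda\Pi U_\lambda\|_\eps\le Ce^{-B/4}+CA^{d/4-1}+C_{A,B}\,\delta^{3/16}.
\]
The right side is arbitrarily small if we choose $A$ and $B$ first and then $\delta$.

Since $U_\lambda\ge0$, the convergence of $\hat U_\lambda$ implies $\M(1_QU_\lambda)\to\int_{\eps Q}\gamma\,dx$ in probability. Also, $\eps^dN_Q\to\rho\delta^d$. The moment bounds allow us to take expectations, so that
\[
\|1_\Lambda\Pi U_\lambda\|_\eps^2\longrightarrow\sum_Q\frac{(\int_{\eps Q}\gamma\,dx)^2}{\rho\delta^d}\le I_d.
\]
Thus $\limsup\|U_\lambda\|_\eps^2\le I_d$, and (a) completes the proof. $\square$

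\subsection{Diffusion coefficients}

We now prove the Theorem, assuming (H) until the last step.

For $v_\lambda=G_\lambda1_K$, we have $c_\lambda=m(K)$, and $\M U_\lambda\to1$ by the ergodic theorem for $\omega_t$. Lemma 5 gives
\[
-\frac{d}{d\lambda}(1_K,G_\lambda1_K)=\|G_\lambda1_K\|^2\sim m(K)^2I_d\,\lambda^{d/2-2}.
\]
So $(1_K,G_\lambda1_K)$ is bounded in 3D and asymptotic to $m(K)^2I_2\ln(1/\lambda)$ in 2D. By Eq.~(\ref{eq:energy}) and the Cauchy--Schwarz inequality for $\E_\lambda$,
\begin{equation}
\Cp(\lambda)\ge\frac{(1_K,h_\lambda)^2}{(1_K,G_\lambda1_K)}.
\label{eq:lower}
\end{equation}
From here on, $U_\lambda$ refers to $v_\lambda=h_\lambda$, for which $c_\lambda=\Cp(\lambda)$.

\emph{Spheres.} Equation~(\ref{eq:lower}) shows that $\kappa>0$. Kingman's subadditive ergodic theorem gives $Z(t)/t\to\kappa$ in $L^1$, and hence in mean square by Lemma 1. Consequently, $\M U_\lambda\to1$ in $L^1$.

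\emph{Disks.} Put $L=\ln(1/\lambda)$. By Eq.~(\ref{eq:q}),
\begin{equation}
\frac{d}{dL}\frac1{\Cp}=\|U_\lambda\|_\eps^2.
\label{eq:ode}
\end{equation}
Lemma 5(a) then gives $1/\Cp\ge[1-o(1)]I_2L$. In particular, $\E(h_\lambda)\to0$. By Lemma 2 and Fatou's lemma, the increasing limit $h_0$ of $h_\lambda$, which is the probability of ever meeting, is invariant under all the $T_e$. It is therefore constant. The Markov property gives $(1-h_0)P_\xi(\tau\le t)=0$, so $h_0=1$. Equation~(\ref{eq:lower}) now supplies the matching bound, and
\begin{equation}
\Cp(\lambda)\sim\frac1{I_2L}=\frac{8\pi\rho D}{\ln(1/\lambda)}.
\label{eq:C2}
\end{equation}

By Eqs.~(\ref{eq:ode}) and~(\ref{eq:C2}), the average of $\|U\|_\eps^2$ over $[(1-\eta)L,L]$ tends to $I_2$ for each $\eta\in(0,1)$. Using Lemma 5(a), we can thus choose $\lambda'\ge\lambda$ such that $\ln\lambda'/\ln\lambda\to1$ and the squared norm at $\lambda'$ tends to $I_2$. Lemma 5(b) gives $\M U_{\lambda'}\to1$, where $\M$ is taken at the scale of $\lambda'$.

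To transfer this to $\lambda$, sum the inequality $h_\lambda\le h_{\lambda'}+(\lambda'-\lambda)G_\lambda h_{\lambda'}$ over $j$. This gives
\[
\M U_\lambda\le\frac{\Cp(\lambda')}{\Cp(\lambda)}\left[\frac\lambda{\lambda'}\,\M U_{\lambda'}+\Big(1-\frac\lambda{\lambda'}\Big)\lambda\int_0^\infty e^{-\lambda t}E_\omega\M U_{\lambda'}(\omega_t)\,dt\right].
\]
The right side tends to $1$ in $L^1$, and the left side has mean $1$. Hence $\M U_\lambda\to1$ in $L^1$.

\emph{Return to the time domain.} In both dimensions, Lemma 5(b) now yields
\[
\Cp'(\lambda)\sim I_d\,\Cp(\lambda)^2\lambda^{d/2-2},
\]
and $\Cp$ is slowly varying at $0$. The function $q$ in Eq.~(\ref{eq:q}) is monotone. Karamata's Tauberian theorem and the monotone density argument~\cite{bgt} therefore give
\begin{equation}
\av{Z(t)}\sim t\,\Cp(1/t),\qquad q(t)\sim\frac{\Cp(1/t)^2}{\rho(8\pi Dt)^{d/2}}.
\end{equation}
Since $\int_0^1\!\int_0^1(s+s')^{-d/2}ds\,ds'=c_d$, Eq.~(\ref{eq:S}) gives $S(t)\sim c_dt^2q(t)$. This is Eq.~(\ref{eq:main}). The 2D case of Eq.~(\ref{eq:laws}) follows from Eq.~(\ref{eq:C2}), and the 3D case follows by integrating $q$ twice.

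\emph{Concentration for disks.} Fix $\eta>0$ and a large $n$. Cut the time axis with an independent Poisson clock of rate $\lambda=n/t$. The first $n'=\lceil(1+\eta)n\rceil$ intervals cover $[0,t]$ with a probability that tends to $1$ as $n\to\infty$. On that event, $Z(t)$ is at most the sum of their counts.

Given the past, each count has mean $[\Cp(\lambda)/\lambda]\M U_\lambda$, evaluated at the start of its interval. By Lemma 1, its unconditional second moment is at most $C[\Cp(\lambda)/\lambda]^2$. Martingale differences are orthogonal, so the sum equals $n'[\Cp(\lambda)/\lambda][1+o(1)+O(n^{-1/2})]$ in $L^1$. Also, $n\Cp(\lambda)/\lambda\sim\av{Z(t)}$. Letting $t\to\infty$ and then $n\to\infty$, the probability that $Z(t)>(1+2\eta)\av{Z(t)}$ tends to zero. The ratio $Z/\av Z$ has mean $1$ and is bounded in $L^4$, so it converges to $1$ in mean square.

\emph{Spheres at arbitrary activity.} Suppose that $D_Z(t)\ge D'>D$ for all large $t$. Then
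\[
\frac{2t}{\av{Z(2t)}}-\frac t{\av{Z(t)}}=\frac{tS(t)}{\av{Z(t)}\av{Z(2t)}}\le Ct^{-1/2}.
\]
This is summable over dyadic times, so $\kappa>0$. Next,
\[
\av{Z(t)}-\kappa t=\sum_{n\ge0}2^{-n-1}S(2^nt)\le[1+o(1)]\frac{4\kappa^2\sqrt t}{\rho(8\pi D')^{3/2}}.
\]
Taking Laplace transforms gives $\Cp(\lambda)-\kappa\le[1+o(1)]\,2\kappa^2\sqrt{\pi\lambda}/[\rho(8\pi D')^{3/2}]$. On the other hand, integrating Lemma 5(a) gives the reverse inequality with $D$ in place of $D'$. This contradiction completes the proof of the Theorem. $\square$

\subsection{The hopping rate and the binding parameter}

For disks of diameter $\sigma$, Eq.~(\ref{eq:laws}) has the form $\pi bt/\ln(bt)$ proposed in Ref.~\cite{source}, with
\begin{equation}
b=8\rho D=\frac{32\,\phi D}{\pi\sigma^2}.
\end{equation}
Thus, for Brownian dynamics and long windows, the factor that converts $b$ into $D$ is exactly $1/(8\rho)$. The time unit inside the logarithm, which the leading law leaves undetermined, does not appear in Eq.~(\ref{eq:DZ}). For dilute spheres, $D$ is fixed by the ratio of the $\sqrt t$ term to $\kappa^2$, so no model for the slope $\kappa$ is needed.

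The binding parameter of Ref.~\cite{source} is $\mu_Z=6/\av Z$ in 2D. The Theorem gives $\mu_Z\sim3\ln t/(4\pi\rho Dt)$ in every pure phase, however dense. Hence, in the infinite Brownian system, a plateau of $\av Z$ near $6$ can only persist for a finite range of windows.

\section*{Summary}

For Brownian hard disks in any pure phase, we have proved that the number of dynamic neighbors concentrates around $8\pi\rho Dt/\ln t$. We have also proved that the density and the mean counts in two windows determine the self-diffusion coefficient through Eq.~(\ref{eq:DZ}), without fitted constants.

In 3D, the same identity is established only for very dilute systems, while one of its two inequalities holds at all activities. The restriction on $z$ enters solely through the moment bound of Lemma 2, so extending that bound would extend the Theorem. Finally, our results give no rate of convergence in $t$, and they do not cover Newtonian dynamics or glassy states out of equilibrium.

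\end{document}
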